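\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{notation}{Notation}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\meg}{\geqslant}
\newcommand{\mik}{\leqslant}
\newcommand{\con}{\smallfrown}
\newcommand{\res}{\upharpoonright}
\newcommand{\pp}{\mathbf{p}}

\begin{document}

\title[Parametrized partitions of products of finite sets]{The Rate of Growth in the Parametrized Ramsey Theorem for Products of Finite Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Di Prisco and Todorcevic, to every sequence $(m_q)_q$ of positive integers there corresponds a sequence $(n_q)_q$ with the following property. If $|H_q|=n_q$ for all $q$, then every Souslin measurable $2$-coloring of $[\nn]^\infty\times\prod_qH_q$ is constant on a set $[M]^\infty\times\prod_qJ_q$ with $M$ infinite and $|J_q|=m_q$. We determine how fast $(n_q)_q$ has to grow. If $m_q=2$ and $n_q=2^{2^{\omega_q2^q}}$, where $(\omega_q)_q$ is a nondecreasing sequence of integers with $\omega_0\meg4$, then the property holds if and only if $\omega_q\to\infty$. We prove a criterion of this kind for a wide class of sequences $(m_q)_q$, and we show that $n_q$ can always be taken to be an elementary function of $m_0,\ldots,m_q$. The growth needed is one exponential higher than for colorings of $\prod_qH_q$ alone.
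\end{abstract}
\maketitle

\section{Introduction}

The theorems of Galvin and Prikry \cite{GP} and Silver \cite{Si} extend Ramsey's theorem to Borel and analytic colorings of the space $[\nn]^\infty$ of infinite subsets of $\nn=\{0,1,\ldots\}$. Products of finite sets have an infinite-dimensional Ramsey theory of their own. Di Prisco, Llopis and Todorcevic \cite{DLT1} showed that if the finite sets $H_q$ grow fast enough relative to a given sequence $(m_q)_q$, then every Borel $2$-coloring of $\prod_qH_q$ is constant on a \emph{box}, that is, on a product $\prod_qJ_q$ with $J_q\subseteq H_q$ and $|J_q|=m_q$. The two theories were merged in \cite{DLT2} and \cite{DT} (see also \cite[Chapter 9]{To}). The outcome is the parametrized theorem: for sufficiently fast growing $H_q$, every Souslin measurable $2$-coloring of $[\nn]^\infty\times\prod_qH_q$ is constant on the product of a set $[M]^\infty$ with a box. Here the Souslin measurable sets form the smallest $\sigma$-algebra that contains the open sets and is closed under the Souslin operation.

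How fast the sets $H_q$ must grow has been a concern from the start. The bounds in \cite{DLT1} are of Ackermann type. Shelah and Zapletal \cite{SZ} improved on the results of Di Prisco, Llopis and Todorcevic by means of creature forcing, in the more general setting of submeasures. Todorcevic and Tyros \cite{TT} proved a density version of the pigeonhole principle behind the parametrized theorem, which was extended in \cite{Ty}. Their bound for $|H_q|$ is a tower of height about $q$. To our knowledge, no bound of fixed height was known for the parametrized theorem, and no lower bound other than the doubly exponential one that comes from finite products.

In this paper we find the correct rate of growth. Throughout, $(m_q)_q$ is a sequence of integers with $m_q\meg2$, logarithms are to the base $2$, and
\[\pi_0=1,\qquad \pi_q=m_0m_1\cdots m_{q-1}.\]
It is convenient to write the size of $H_q$ as $m_q2^{\lambda_q\pi_q}$. The first theorem is the upper bound. We state it in a form that also includes the density conclusion of \cite{TT}. For the coloring statement alone one takes $\delta=1$.

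\begin{thm}\label{upper}
Let $K\meg2$ be an integer, let $0<\delta\mik1$, and let $(\lambda_q)_q$ be a nondecreasing sequence of integers such that
\begin{enumerate}
\item[(a)] $\lambda_0\meg2+6\log\max\{4,K,2/\delta\}$ and
\item[(b)] $\displaystyle\sup_q\frac{\log\lambda_{q+1}}{\pi_q+\log m_q}=\infty$.
\end{enumerate}
Let $(H_q)_q$ be finite sets with $|H_q|\meg m_q2^{\lambda_q\pi_q}$, let $L\in[\nn]^\infty$, and for $k\in L$ let $D_k\subseteq\prod_{q<k}H_q$ have density at least $\delta$. Then for every Souslin measurable $K$-coloring $c$ of $[\nn]^\infty\times\prod_qH_q$ there are $M\in[L]^\infty$ and a box $\prod_qJ_q$ such that
\begin{enumerate}
\item[(i)] $c$ is constant on $[M]^\infty\times\prod_qJ_q$ and
\item[(ii)] $\prod_{q<k}J_q\subseteq D_k$ for every $k\in M$.
\end{enumerate}
\end{thm}

The second theorem is the matching lower bound. It needs only continuous colorings of $4$-element sets.

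\begin{thm}\label{lower}
Assume that $(m_q)_q$ is nondecreasing, and let $(\lambda_q)_q$ be positive integers with
\[\sup_q\frac{\log\lambda_{q+1}}{\pi_q}<\infty.\]
Let $(H_q)_q$ be finite sets with $|H_q|\mik m_q2^{\lambda_q\pi_q}$. Then there is a continuous $2$-coloring of $[\nn]^4\times\prod_qH_q$ which is not constant on any set $[M]^4\times\prod_qJ_q$ with $M$ infinite and $\prod_qJ_q$ a box.
\end{thm}

Together they give an exact criterion.

\begin{cor}\label{criterion}
Assume that $(m_q)_q$ is nondecreasing and $\log m_q=O(\pi_q)$. Let $(\lambda_q)_q$ be a nondecreasing sequence of integers with $\lambda_0\meg14$, and let $|H_q|=m_q2^{\lambda_q\pi_q}$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every Souslin measurable $2$-coloring of $[\nn]^\infty\times\prod_qH_q$ is constant on the product of some $[M]^\infty$ with a box.
\item[(ii)] Every continuous $2$-coloring of $[\nn]^4\times\prod_qH_q$ is constant on the product of some $[M]^4$, $M$ infinite, with a box.
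\item[(iii)] $\sup_q(\log\lambda_{q+1})/\pi_q=\infty$.
\end{enumerate}
\end{cor}

The restriction $\log m_q=O(\pi_q)$ is mild, since it allows $(m_q)_q$ to grow like a tower. For $m_q=2$ the threshold in (iii) is triply exponential in $q$. For colorings of $\prod_qH_q$ alone, a constant $\lambda_q$ is enough (Proposition \ref{noparameter}), and this is doubly exponential growth. So the parameter costs one exponential, the cost is paid in full by continuous colorings in dimension four, and higher dimension or higher descriptive complexity add nothing to it.

Theorem \ref{upper}(i) cannot be obtained by passing to the color of largest measure. For independent fair coin tosses $\xi_j$, each event $\xi_j\neq\xi_k$ has probability $1/2$, but these events never hold for all pairs from a triple. We prove instead a partition theorem for products of very fast growing sets, with careful control of the loss of density in each factor. We then cut the coordinates $q$ into long blocks, after which a sequence satisfying (b) grows fast enough. The first step uses the combinatorial forcing of \cite{GP}, together with a form of the halving technique of Ros{\l}anowski and Shelah \cite{RS}, which was applied to products of finite sets in \cite{SZ}. For Theorem \ref{lower} we show that the set on which two random functions agree, although it has constant density, can be colored so that no box in it is monochromatic.

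Section \ref{sec-dense} contains two lemmas on dense subsets of products. Theorems \ref{upper} and \ref{lower} are proved in Sections \ref{sec-upper} and \ref{sec-lower}. Corollary \ref{criterion} and the explicit estimates are derived in Section \ref{sec-est}.

\section{Dense subsets of products}\label{sec-dense}

\begin{notation}
We write $x\res k$ for the restriction of a sequence $x$ to the coordinates below $k$, and $x^\con y$ for concatenation. For sets of sequences, $A^\con B=\{x^\con y:x\in A,\ y\in B\}$. The word \emph{box} is also used for products $\prod_qJ_q$, $|J_q|=m_q$, over a finite interval of indices. A product of nonempty finite sets carries the product topology and the product $\mu$ of the uniform probability measures. The space $[\nn]^\infty$ is regarded as a subspace of $2^\nn$.
\end{notation}

The first lemma is Erd\H{o}s's argument for complete partite hypergraphs \cite{Er}; compare \cite[Lemma 3]{TT}.

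\begin{lem}\label{finite}
Let $a\mik b$ be in $\nn$, let $d\meg0$ be a real, and let $R_q$, for $a\mik q<b$, be finite sets with $|R_q|\meg m_q2^{(d+2)\pi_q/\pi_a}$. Then every $D\subseteq\prod_{a\mik q<b}R_q$ of density at least $2^{-d}$ contains a box.
\end{lem}

\begin{proof}
We use induction on $b-a$, the case $b=a$ being trivial. Put $m=m_a$ and $\ee=2^{-d}$, so that $m/|R_a|\mik\ee/2$. For $y\in\prod_{a<q<b}R_q$ let $\rho(y)$ be the density of $\{s\in R_a:s^\con y\in D\}$. A uniformly random $m$-element set $J\subseteq R_a$ satisfies $J^\con\{y\}\subseteq D$ with probability at least $\max\{\rho(y)-\ee/2,0\}^m$. By convexity there is a $J$ for which $\{y:J^\con\{y\}\subseteq D\}$ has density at least $(\ee/2)^m=2^{-d'}$, where $d'=m(d+1)$. Since $d'+2\mik m(d+2)$, the inductive hypothesis applies to this set.
\end{proof}

Until Subsection \ref{blocks} we fix finite sets $Y_0,Y_1,\ldots$ with $|Y_r|\meg6$, and we put
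\[N_r=\prod_{s<r}|Y_s|.\]
The next lemma is a version of the main theorem of \cite{TT} in which the chosen subsets are measured by their density. The pigeonhole argument on sections in its proof is that of \cite[Lemma 7]{TT}.

\begin{lem}\label{sequence}
Let $\ell\in\nn$, let $d\meg2$ be a real, and let $A_r\subseteq Y_r$ be nonempty for $r\meg\ell$. Let $L\in[\nn]^\infty$, and let $(D_j)_{j\in L}$ be closed subsets of $\prod_{r\meg\ell}A_r$ of measure at least $2^{-d}$. Then there are $L'\in[L]^\infty$ and sets $A'_r\subseteq A_r$ such that
\begin{enumerate}
\item[(i)] $|A'_r|\meg2^{-3dN_r/N_\ell}|A_r|$ for all $r\meg\ell$ and
\item[(ii)] $\prod_{r\meg\ell}A'_r\subseteq D_j$ for all $j\in L'$.
\end{enumerate}
\end{lem}

\begin{proof}
Observe that among infinitely many events of probability at least $\ee>0$ there is one that meets infinitely many of the others in probability at least $\ee^2/2$. Otherwise, for every $s$ we could choose $s$ of the events with pairwise intersections of probability less than $\ee^2/2$. The Cauchy--Schwarz inequality would give $(s\ee)^2\mik s+s^2\ee^2/2$, which fails for large $s$.

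Put $d_r=dN_r/N_\ell$. Starting with $L_\ell=L$ and $D_j^\ell=D_j$, we construct infinite sets $L_r$, integers $j_r\in L_r$, sets $A'_r\subseteq A_r$ satisfying (i), and closed sets $D^r_j\subseteq\prod_{s\meg r}A_s$ for $j\in L_r$, so that
\begin{enumerate}
\item[(a)] $L_{r+1}\subseteq L_r$ and $j_r<\min L_{r+1}$,
\item[(b)] $\mu(D_j^r)\meg2^{-d_r}$ for $j\in L_r$, and
\item[(c)] ${A'_r}^\con D_j^{r+1}\subseteq D_j^r\cap D^r_{j_r}$ for $j\in L_{r+1}$.
\end{enumerate}
Given $L_r$ and the sets $D_j^r$, put $\eta=2^{-2d_r-2}$. Choose $j_r\in L_r$ such that $E_j=D_j^r\cap D^r_{j_r}$ has measure at least $2\eta$ for infinitely many $j>j_r$ in $L_r$. For such a $j$, the set of those $y\in\prod_{s>r}A_s$ for which $\{a\in A_r:a^\con y\in E_j\}$ has density at least $\eta$ in $A_r$ has measure at least $\eta$. Hence there is $S_j\subseteq A_r$ of density at least $\eta$ such that
\[D_j^{r+1}=\{y:{S_j}^\con\{y\}\subseteq E_j\}\]
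has measure at least $\eta2^{-|Y_r|}$. Let $L_{r+1}$ be an infinite set of these $j$ on which $S_j$ has a constant value $A'_r$. As $d_r\meg2$ and $|Y_r|\meg6$, we have $2d_r+2\mik3d_r$ and $2d_r+2+|Y_r|\mik d_r|Y_r|=d_{r+1}$. This gives (i) and (b), and completes the construction.

Let $L'=\{j_r:r\meg\ell\}$. If $s\meg r$ and $j\in L_{s+1}$, then repeated use of (c) gives $(\prod_{\ell\mik i\mik s}A'_i)^\con D_j^{s+1}\subseteq D_{j_r}$. The set $D_j^{s+1}$ is nonempty and $s$ is arbitrarily large. So every point of $\prod_{i\meg\ell}A'_i$ is a limit of points of the closed set $D_{j_r}$.
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{sec-upper}

\subsection{Conditions}
We work in the space $\Omega=[\nn]^\infty\times\prod_rY_r$. A sequence $(g_r)_r$ of nonnegative reals is \emph{fast} if for every $k$ we have $g_r\meg N_r^k$ for all but finitely many $r$.

\begin{defn}
A \emph{condition} is a triple $\pp=(M,(A_r)_r,(g_r)_r)$, where $M\in[\nn]^\infty$, $\emptyset\neq A_r\subseteq Y_r$, and $(g_r)_r$ is fast. We put $[\pp]=[M]^\infty\times\prod_rA_r$, which is a closed subset of $\Omega$. For a second condition $\pp'=(M',(A'_r)_r,(g'_r)_r)$ we write $\pp'\mik\pp$ if $M'\subseteq M$ and, for all $r$,
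\[A'_r\subseteq A_r\quad\text{and}\quad2^{-g'_r}|A'_r|\meg2^{-g_r}|A_r|.\]
We write $\pp'\mik_k\pp$ if in addition $M'$ and $M$ have the same first $k$ elements, and $(A'_r,g'_r)\neq(A_r,g_r)$ implies that $r\meg k$ and $g'_r\meg N_r^k$.
\end{defn}

Thus $g_r$ bounds the amount by which $A_r$ may still be shrunk. All these relations are transitive, and $\mik_{k+1}$ implies $\mik_k$.

\begin{lem}[Fusion]\label{fusion}
If $\pp_{i+1}\mik_{k+i}\pp_i$ for all $i\in\nn$, then there is a condition $\pp$ such that $\pp\mik_{k+i}\pp_i$ for all $i$.
\end{lem}

\begin{proof}
Write $\pp_i=(M_i,(A^i_r)_r,(g^i_r)_r)$. For each $r$ the pair $(A^i_r,g^i_r)$ is eventually constant; let $(A_r,g_r)$ be its final value. The set $M=\bigcap_iM_i$ has the same first $k+i$ elements as $M_i$. For all $i$ and $r$, either $(A_r,g_r)=(A^i_r,g^i_r)$, or $r\meg k+i$ and $g_r\meg N_r^{k+i}$. Since each $(g^i_r)_r$ is fast, so is $(g_r)_r$, and $\pp=(M,(A_r)_r,(g_r)_r)$ is as required.
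\end{proof}

\begin{notation}
An \emph{$\ell$-cell} is a set of the form
\[\langle u,t\rangle=\{(X,x)\in\Omega:X\cap[0,\ell)=u\text{ and }x\res\ell=t\},\]
where $u\subseteq[0,\ell)$ and $t\in\prod_{r<\ell}Y_r$. The $\ell$-cells partition $\Omega$ into $2^\ell N_\ell\mik N_\ell^2$ clopen sets, and the cells containing a given point form a neighborhood base at that point. A cell $W$ is a \emph{cell of $\pp$} if it meets $[\pp]$.
\end{notation}

\begin{defn}
Let $C\subseteq\Omega$ and let $\pp$ be a condition.
\begin{enumerate}
\item[(i)] $\pp$ \emph{decides} $C$ if there is an $\ell$ such that for every $\ell$-cell $W$, the set $W\cap[\pp]$ is either contained in $C$ or disjoint from $C$.
\item[(ii)] $\pp$ is \emph{$C$-saturated at $\ell$} if for every $\pp''\mik\pp$ and every $\ell$-cell $W$ of $\pp''$, the inclusion $W\cap[\pp'']\subseteq C$ implies $W\cap[\pp]\subseteq C$.
\end{enumerate}
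We denote by $\mathcal{R}$ the family of all $C\subseteq\Omega$ such that for every $\pp$ and $k$ some $\pp'\mik_k\pp$ decides $C$.
\end{defn}

Both (i) and (ii) pass from $\pp$ to every $\pp'\mik\pp$. If $\pp$ decides $C$, then $C\cap[\pp]$ is relatively clopen in $[\pp]$. The family $\mathcal{R}$ is closed under complements, and by Lemma \ref{fusion} any countably many members of $\mathcal{R}$ are decided by a single $\pp'\mik_k\pp$. Our aim is to show that $\mathcal{R}$ contains all Souslin measurable sets. The next lemma takes the place of halving.

\begin{lem}\label{saturation}
Let $\mathcal{C}$ be a countable family of subsets of $\Omega$. For every $\pp$ and $k$ there is $\pp'\mik_k\pp$ which, for each $C\in\mathcal{C}$, is $C$-saturated at infinitely many $\ell$.
\end{lem}

\begin{proof}
List $\mathcal{C}$ with each member repeated infinitely often. By Lemma \ref{fusion} it suffices, given $C$, $\pp=(M,(A_r)_r,(g_r)_r)$ and $k$, to find $\ell\meg k$ and $\pp'\mik_k\pp$ which is $C$-saturated at $\ell$.

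Choose $\ell>k$ above the first $k$ elements of $M$ and such that $g_r\meg N_r^{k+3}$ for all $r\meg\ell$. Put $h_r=g_r$ for $r<\ell$ and $h_r=g_r/N_r^3$ for $r\meg\ell$. The sequence $(h_r)_r$ is fast. We define conditions $\pp_i=(M_i,(A^i_r)_r,(h_r)_r)$, starting with $M_0=M$ and $A_r^0=A_r$. If $\pp_i$ is $C$-saturated at $\ell$, we stop. Otherwise there are $\pp''=(M'',(A''_r)_r,(g''_r)_r)\mik\pp_i$ and an $\ell$-cell $W$ of $\pp''$ with $W\cap[\pp'']\subseteq C$ and $W\cap[\pp_i]\not\subseteq C$. Put
\[M_{i+1}=(M\cap[0,\ell))\cup(M''\setminus[0,\ell)),\qquad
A^{i+1}_r=\begin{cases}A_r&\text{if }r<\ell,\\A''_r&\text{if }r\meg\ell.\end{cases}\]
Then $[\pp_{i+1}]\subseteq[\pp_i]$, $|A_r^{i+1}|\meg2^{-h_r}|A^i_r|$, and $W\cap[\pp_{i+1}]=W\cap[\pp'']\subseteq C$.

The number of $\ell$-cells $W$ with $W\cap[\pp_i]\subseteq C$ increases at each step, so we stop at some $i\mik N_\ell^2$. For $r\meg\ell$ we have $h_r\meg N_r^k$ and
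\[2^{-h_r}|A^i_r|\meg2^{-(N_\ell^2+1)h_r}|A_r|\meg2^{-g_r}|A_r|.\]
Nothing has changed below $\ell$. Hence $\pp_i\mik_k\pp$.
\end{proof}

\subsection{Souslin measurable sets}

\begin{lem}\label{open}
Every open set $C\subseteq\Omega$ belongs to $\mathcal{R}$.
\end{lem}

\begin{proof}
Fix $\pp=(M,(A_r)_r,(g_r)_r)$ and $k$. By Lemma \ref{saturation} we may assume that $\pp$ is $C$-saturated at every member of an infinite set $S$. Call a cell $W$ of $\pp$ \emph{accepted} if $W\cap[\pp]\subseteq C$, and \emph{rejected} otherwise. Choose $\ell_0\in S$ above $k$ and above the first $k$ elements of $M$, such that $g_r\meg N_r^{k+4}$ for all $r\meg\ell_0$.

\medskip\noindent\textbf{Claim.} Let $\ell\in S$ with $\ell\meg\ell_0$. There are $j\in M$ and $\ell'\in S$ with $\ell\mik j<\ell'$, and sets $A'_r\subseteq A_r$ with $|A'_r|\meg2^{-N_r^3}|A_r|$ for $\ell\mik r<\ell'$, having the following property. If $\langle u,t\rangle$ is a rejected $\ell$-cell and $t'\in\prod_{\ell\mik r<\ell'}A'_r$, then the $\ell'$-cells $\langle u,t^\con t'\rangle$ and $\langle u\cup\{j\},t^\con t'\rangle$ are both rejected.

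\begin{proof}[Proof of Claim]
For $j\in M\setminus[0,\ell)$ let $j^+$ be the least element of $S$ above $j$. For $y\in\prod_{r\meg\ell}A_r$ let $f_j(y)$ be the set of triples $(u,t,\epsilon)$, $\epsilon\in\{0,1\}$, such that $\langle u,t\rangle$ is a rejected $\ell$-cell and the $j^+$-cell
\[\langle u_\epsilon,(t^\con y)\res j^+\rangle,\qquad\text{where }u_0=u\text{ and }u_1=u\cup\{j\},\]
is accepted. The maps $f_j$ are continuous and take their values in a fixed set of size at most $2^d$, where $d=2N_\ell^2$. So some value $F$ is taken on a set of measure at least $2^{-d}$ by infinitely many of them. Note that $3dN_r/N_\ell\mik N_r^3$ for $r\meg\ell$. By Lemma \ref{sequence} there are an infinite $L\subseteq M\setminus[0,\ell)$ and sets $A'_r\subseteq A_r$ with $|A'_r|\meg2^{-N_r^3}|A_r|$ such that $f_j$ is identically $F$ on $\prod_{r\meg\ell}A'_r$ for every $j\in L$. Thinning out $L$, we may assume that $j_1^+\mik j_2$ whenever $j_1<j_2$ are in $L$.

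Let $j=\min L$. If $F=\emptyset$, then $j$, $\ell'=j^+$ and the sets $A'_r$ satisfy the claim. Suppose instead that $(u,t,\epsilon)\in F$. Let $\pp''\mik\pp$ be obtained by replacing $M$ with $(M\cap[0,\ell))\cup(L\setminus\{j\})$ and, for $r\meg\ell$, replacing $(A_r,g_r)$ with $(A'_r,g_r-N_r^3)$. Then $\langle u,t\rangle$ is a cell of $\pp''$. Let $(X,x)\in\langle u,t\rangle\cap[\pp'']$.

If $\epsilon=0$, then $X\cap[0,j^+)=u$, and the value of $f_j$ shows that the $j^+$-cell containing $(X,x)$ is accepted. If $\epsilon=1$, let $i=\min(X\setminus[0,\ell))$. Then $i\in L$ and $X\cap[0,i^+)=u\cup\{i\}$, and the value of $f_i$ shows that the $i^+$-cell containing $(X,x)$ is accepted. In both cases $(X,x)\in C$. Thus $\langle u,t\rangle\cap[\pp'']\subseteq C$. By saturation at $\ell$ the cell $\langle u,t\rangle$ is accepted, a contradiction.
\end{proof}

Applying the claim repeatedly, we obtain $\ell_0\mik j_0<\ell_1\mik j_1<\cdots$ and sets $A'_r$ for all $r\meg\ell_0$. Let $\pp'$ be obtained from $\pp$ by replacing $M$ with $(M\cap[0,\ell_0))\cup\{j_i:i\in\nn\}$ and, for $r\meg\ell_0$, replacing $(A_r,g_r)$ with $(A'_r,g_r-N_r^3)$. Then $\pp'\mik_k\pp$.

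Let $W$ be an $\ell_0$-cell of $\pp'$. If $W$ is accepted, then $W\cap[\pp']\subseteq C$. Suppose that $W$ is rejected, and let $z\in W\cap[\pp']$. By induction on $i$, the $\ell_i$-cell containing $z$ is rejected, and so is not contained in $C$. As $C$ is open, $z\notin C$. Hence $\pp'$ decides $C$.
\end{proof}

The following proof adapts Marczewski's hull argument (see \cite[Section 29]{Ke}), which also underlies Ellentuck's proof \cite{El} of Silver's theorem.

\begin{lem}\label{souslin}
The family $\mathcal{R}$ is closed under the Souslin operation. Consequently it contains all Souslin measurable subsets of $\Omega$.
\end{lem}

\begin{proof}
Let $F_s\in\mathcal{R}$ for $s\in\nn^{<\nn}$, and put
\[B_s=\bigcup_{\sigma\in\nn^\nn,\ \sigma\sqsupseteq s}\ \bigcap_nF_{\sigma\res n}.\]
Then $B_s\subseteq F_s$ and $B_s=\bigcup_iB_{s^\con i}$. We must show that $B_\emptyset\in\mathcal{R}$. Fix $\pp$ and $k$.

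Choose $\pp_1\mik_k\pp$ which, for every $s$, decides $F_s$ and is $(\Omega\setminus B_s)$-saturated at infinitely many $\ell$. Let $G_s$ be the closure of $B_s\cap[\pp_1]$. Since $F_s\cap[\pp_1]$ is closed, we have $G_s\subseteq F_s\cap[\pp_1]$. By Lemma \ref{open} there is $\pp_2\mik_k\pp_1$ deciding every $G_s$. Then the sets
\[E_s=([\pp_2]\cap G_s)\setminus\bigcup_iG_{s^\con i}\]
are closed, so there is $\pp_3\mik_k\pp_2$ deciding all of them. Note that $E_s$ is disjoint from $B_s$, because $B_s\cap[\pp_1]\subseteq\bigcup_iG_{s^\con i}$.

We check that $E_s\cap[\pp_3]=\emptyset$. Suppose that $z$ lies in this set. For all large $\ell$, the $\ell$-cell $W$ containing $z$ satisfies $W\cap[\pp_3]\subseteq E_s\subseteq\Omega\setminus B_s$. Take such an $\ell$ at which $\pp_1$ is $(\Omega\setminus B_s)$-saturated. Then the neighborhood $W$ of $z$ misses $B_s\cap[\pp_1]$, which contradicts $z\in G_s$.

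It follows that for every $z\in G_\emptyset\cap[\pp_3]$ we can choose $\sigma\in\nn^\nn$ recursively so that $z\in G_{\sigma\res n}\subseteq F_{\sigma\res n}$ for all $n$. Hence $B_\emptyset\cap[\pp_3]=G_\emptyset\cap[\pp_3]$, and $\pp_3$ decides $B_\emptyset$.

Countable unions are instances of the Souslin operation, so the last assertion follows from Lemma \ref{open}.
\end{proof}

\begin{prop}\label{blockthm}
Let $d\meg2$, and let $(b_r)_r$ be a fast sequence with $b_r\meg6dN_r$ for all $r$. Let $c$ be a Souslin measurable coloring of $\Omega$ with at most $2^d$ colors. Let $L\in[\nn]^\infty$, and let $(D_j)_{j\in L}$ be closed subsets of $\prod_rY_r$ of measure at least $2^{-d}$. Then there are $M\in[L]^\infty$ and sets $A_r\subseteq Y_r$ of density at least $2^{-b_r}$ such that $c$ is constant on $[M]^\infty\times\prod_rA_r$ and $\prod_rA_r\subseteq D_j$ for all $j\in M$.
\end{prop}

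\begin{proof}
Lemma \ref{sequence} with $\ell=0$ gives $L'\in[L]^\infty$ and sets $A'_r\subseteq Y_r$ of density at least $2^{-3dN_r}$ whose product lies in $D_j$ for all $j\in L'$. Put $g_r=b_r-6dN_r$. By Lemma \ref{souslin}, some condition $(M'',(A''_r)_r,(g''_r)_r)\mik(L',(A'_r)_r,(g_r)_r)$ decides every color class. Let $\ell$ witness this for all the classes, and put $M=M''\setminus[0,\ell)$.

On $[M]^\infty\times\prod_rA''_r$ the color $c(X,x)$ depends only on $x\res\ell$. Some color therefore occupies a clopen subset of $\prod_rA''_r$ of measure at least $2^{-d}$. Lemma \ref{sequence}, applied to a constant sequence, gives sets $A_r\subseteq A''_r$ with $|A_r|\meg2^{-3dN_r}|A''_r|$ whose product lies in this subset. The density of $A_r$ in $Y_r$ is at least $2^{-3dN_r-g_r-3dN_r}=2^{-b_r}$.
\end{proof}

\subsection{The choice of the blocks}\label{blocks}
We now choose the sets $Y_r$. Each will be a product over a long block of coordinates, inside which we use only the value that $\lambda$ takes at the start of the block.

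\begin{proof}[Proof of Theorem \ref{upper}]
Put $d=\log\max\{4,K,2/\delta\}$. Given integers $0=q_0<q_1<\cdots$, define
\[\nu_q=m_q2^{\lambda_{q_r}\pi_q}\ \text{ for }q_r\mik q<q_{r+1},\qquad N_r=\prod_{q<q_r}\nu_q,\qquad b_r=\lambda_{q_r}\pi_{q_r}-2.\]
By (a) we have $b_0\meg6d=6dN_0$. We choose the $q_r$ recursively so that
\begin{equation}\label{jump}
b_r\meg(6dN_r)^r\quad\text{for all }r\meg1.
\end{equation}
Suppose that $q_r$ is given, and consider $q_{r+1}=q+1$ with $q\meg q_r$. Since $\sum_{p\mik q}\pi_p\mik2\pi_q$ and $\lambda_{q_r}\meg6d+2$, this choice gives
\[\log(6dN_{r+1})\mik6d+\log\pi_{q+1}+2\lambda_{q_r}\pi_q\mik3\lambda_{q_r}(\pi_q+\log m_q).\]
By (b) there is $q\meg q_r$ with $\log\lambda_{q+1}\meg3(r+1)\lambda_{q_r}(\pi_q+\log m_q)$. As $b_{r+1}\meg\lambda_{q+1}$, we obtain \eqref{jump} for $r+1$.

Since $(\lambda_q)_q$ is nondecreasing, $\nu_q\mik|H_q|$. Choose sets $R_q\subseteq H_q$ of size $\nu_q$ independently and uniformly at random. For $k\in L$, the expected density of $D_k$ in $\prod_{q<k}R_q$ is at least $\delta$, so this density is at least $\delta/2$ with probability at least $\delta/2$. With positive probability this happens for infinitely many $k\in L$. Fix such sets $R_q$, and shrink $L$ to these $k$.

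Put $Y_r=\prod_{q_r\mik q<q_{r+1}}R_q$ and identify $\prod_rY_r$ with $\prod_qR_q$. Then $|Y_r|\meg6$, the numbers $N_r$ have their previous meaning, and $(b_r)_r$ satisfies the assumptions of Proposition \ref{blockthm} by \eqref{jump}. Apply that proposition to the restriction of $c$ and to the clopen sets $\{x\in\prod_qR_q:x\res k\in D_k\}$, $k\in L$. We get $M\in[L]^\infty$ and sets $A_r\subseteq Y_r$ of density at least $2^{-b_r}$. For $q_r\mik q<q_{r+1}$ we have $|R_q|=m_q2^{(b_r+2)\pi_q/\pi_{q_r}}$. So by Lemma \ref{finite} each $A_r$ contains a box $\prod_{q_r\mik q<q_{r+1}}J_q$. The set $M$ and the box $\prod_qJ_q$ satisfy (i) and (ii).
\end{proof}

\section{Proof of Theorem \ref{lower}}\label{sec-lower}

In this section $(m_q)_q$ is nondecreasing and $n_q=|H_q|$. We may assume that $n_q\meg m_q$ for all $q$, since otherwise there are no boxes. We fix an integer $K\meg2$ and put
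\[s_q=\tfrac14m_{q-1}K^{\pi_{q-1}/2}\qquad(q\meg1).\]

\begin{defn}
Let $i,k\in\nn$ and $Z\subseteq\prod_{q<k}H_q$. A $K$-coloring of $Z$ is \emph{$i$-free} if every box contained in $Z$ has two points of different colors that agree in all coordinates below $i$. The set $Z$ is \emph{$i$-Ramsey} if it has no $i$-free $K$-coloring. It is \emph{minimal $i$-Ramsey} if, in addition, no proper subset of it is $i$-Ramsey.
\end{defn}

An $i$-Ramsey set necessarily contains a box. The first lemma is the usual random coloring bound for size Ramsey numbers (compare \cite{EFRS}).

\begin{lem}\label{size}
If $k>i$ and $Z\subseteq\prod_{q<k}H_q$ is $i$-Ramsey, then $|Z|\meg s_k$.
\end{lem}

\begin{proof}
Put $z=|Z|$ and $m=m_{k-1}$. Every box in $Z$ has $m$ points whose coordinates exhaust all its sides, because $m$ is the size of its largest side. These points determine the box, so $Z$ contains at most $\binom zm\mik(4z/m)^m$ boxes. A uniformly random $K$-coloring depends only on the coordinates below $i$ on a given box with probability $K^{\pi_i-\pi_k}\mik K^{-\pi_k/2}$. Since every coloring does so on some box, $(4z/m)^m\meg K^{\pi_k/2}$. Now use $\pi_k=m\pi_{k-1}$.
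\end{proof}

\begin{notation}
For $Z\subseteq\prod_{p<k}H_p$, $q\mik k$ and $y\in\prod_{q\mik p<k}H_p$, we call
\[Z_y=\Big\{t\in\prod_{p<q}H_p:t^\con y\in Z\Big\}\]
a \emph{section} of $Z$.
\end{notation}

\begin{lem}\label{sections}
Every nonempty section of a minimal $i$-Ramsey set is $i$-Ramsey.
\end{lem}

\begin{proof}
Let $Z$ be minimal $i$-Ramsey, and suppose that a nonempty section $Z_y$ has an $i$-free coloring. Transfer this coloring to $Z'={Z_y}^\con\{y\}$. By minimality, $Z\setminus Z'$ has an $i$-free coloring too. Together these color $Z$. Let $J\subseteq Z$ be a box. If $J$ misses $Z'$, then the coloring of $Z\setminus Z'$ provides the two required points in $J$. If $J$ meets $Z'$, then the section $J_y$ is a box contained in $Z_y$. It has two points $t,t'$ of different colors that agree below $i$, and $t^\con y,t'^\con y\in J$ are as required. So $Z$ has an $i$-free coloring, a contradiction.
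\end{proof}

The last two lemmas show that a minimal Ramsey set uses very few values in the high coordinates, compared with its size. This lets us count such sets with a bound that does not depend on the number of coordinates. The assumption needed is
\begin{equation}\label{summable}
\Sigma=\sum_{q\meg1}\frac{\log(4n_q/m_q)}{s_q}<\infty.
\end{equation}

\begin{lem}\label{count}
Assume \eqref{summable}. For every $i$ there is a real $\Lambda_i$ such that, for all $k$ and $z$, the set $\prod_{q<k}H_q$ has at most $\Lambda_i^z$ minimal $i$-Ramsey subsets of size $z$.
\end{lem}

\begin{proof}
Let $Z$ be such a subset. For $q\mik k$ let $T_q$ be the set of all $y\in\prod_{q\mik p<k}H_p$ with $Z_y\neq\emptyset$, and put $z_q=|T_q|$. Thus $T_0=Z$, $T_k=\{\emptyset\}$ and $T_q\subseteq H_q\times T_{q+1}$. By Lemma \ref{sections}, the section $Z_y$ contains a box for each $y\in T_{q+1}$. Hence
\begin{equation}\label{branch}
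z_q\meg m_qz_{q+1}\quad\text{for }q<k.
\end{equation}
Moreover $z=\sum_{y\in T_q}|Z_y|$. So Lemmas \ref{size} and \ref{sections} give
\begin{equation}\label{few}
z_q\mik z\ \text{ for all }q,\qquad z_q\mik z/s_q\ \text{ for }q>i.
\end{equation}

By \eqref{branch} the sequence $(z_q)_q$ is strictly decreasing, so there are at most $2^z$ possibilities for it. Fix one, and choose $T_{k-1},\ldots,T_0$ in turn. Given $T_{q+1}$, the number of possibilities for $T_q$ is at most
\[\binom{n_qz_{q+1}}{z_q}\mik\Big(\frac{4n_qz_{q+1}}{z_q}\Big)^{z_q}\mik\Big(\frac{4n_q}{m_q}\Big)^{z_q}.\]
By \eqref{few}, the lemma holds with $\log\Lambda_i=1+\sum_{q\mik i}\log(4n_q/m_q)+\Sigma$.
\end{proof}

\begin{lem}\label{random}
Assume \eqref{summable}. For every $i$ there are a finite set $V_i$ and maps $g_{ik}:\prod_{q<k}H_q\to V_i$, for $k>i$, such that none of the sets
\[Z_{ijk}=\Big\{x\in\prod_{q<k}H_q:g_{ij}(x\res j)=g_{ik}(x)\Big\},\qquad i<j<k,\]
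is $i$-Ramsey.
\end{lem}

\begin{proof}
Take $|V_i|\meg4\Lambda_i$. We choose the maps by recursion on $k$. Given the earlier ones, let $g_{ik}$ be uniformly random. For fixed $j$, the points belong to $Z_{ijk}$ independently, each with probability $1/|V_i|$. If $Z_{ijk}$ is $i$-Ramsey, then it contains a minimal $i$-Ramsey set, which has at least $\pi_k\meg2^k$ points. By Lemma \ref{count} this has probability at most
\[\sum_{z\meg2^k}\big(\Lambda_i/|V_i|\big)^z\mik2\cdot4^{-2^k}.\]
There are fewer than $k$ values of $j$, and $2k\cdot4^{-2^k}<1$. So some choice of $g_{ik}$ works for all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
For $q\meg1$ we have $\log(4n_q/m_q)\mik2+\lambda_q\pi_q\mik2\lambda_q\pi_q$, and therefore
\begin{equation}\label{term}
\frac{\log(4n_q/m_q)}{s_q}\mik8\lambda_q\pi_{q-1}K^{-\pi_{q-1}/2}.
\end{equation}
By assumption there is a positive integer $C$ with $\lambda_q\mik C^{\pi_{q-1}}$ for all $q\meg1$. Take $K=4C^2$. The right side of \eqref{term} is then at most $8\pi_{q-1}2^{-\pi_{q-1}}$, so \eqref{summable} holds.

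Let $g_{ik}$ and $Z_{ijk}$ be given by Lemma \ref{random}. For $i<j<k$ fix a $K$-coloring $\chi_{ijk}$ of $\prod_{q<k}H_q$ whose restriction to $Z_{ijk}$ is $i$-free. For $i<j<k<l$ and $x\in\prod_qH_q$ put $c(\{i,j,k,l\},x)=1$ if
\begin{equation}\label{color}
x\res k\in Z_{ijk}\quad\text{and}\quad\chi_{ijk}(x\res k)=\chi_{jkl}(x\res l),
\end{equation}
and $c(\{i,j,k,l\},x)=0$ otherwise. This value depends only on $\{i,j,k,l\}$ and $x\res l$, so $c$ is continuous.

Suppose that $c$ is constant on $[M]^4\times J$, where $M$ is infinite and $J=\prod_qJ_q$ is a box. We first show that the constant is $1$. Fix $x\in J$. By Ramsey's theorem there is an infinite $M'\subseteq M$ on whose triples $\chi_{ijk}(x\res k)$ is constant. Let $i=\min M'$. As $V_i$ is finite, there are $j<k$ in $M'\setminus\{i\}$ with $g_{ij}(x\res j)=g_{ik}(x\res k)$. Then \eqref{color} holds for any $l>k$ in $M'$.

Hence \eqref{color} holds for all $x\in J$ and all $i<j<k<l$ in $M$. Let $a_0<\cdots<a_5$ be elements of $M$. The first part of \eqref{color} gives $\prod_{q<a_5}J_q\subseteq Z_{a_3a_4a_5}$. Three applications of the second part give
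\[\chi_{a_3a_4a_5}(x\res a_5)=\chi_{a_0a_1a_2}(x\res a_2)\quad\text{for all }x\in J.\]
So on the box $\prod_{q<a_5}J_q$ the coloring $\chi_{a_3a_4a_5}$ depends only on the coordinates below $a_3$. This contradicts its being $a_3$-free on $Z_{a_3a_4a_5}$.
\end{proof}

\section{Estimates on the sizes of the sets $H_q$}\label{sec-est}

\begin{proof}[Proof of Corollary \ref{criterion}]
A continuous coloring of $[\nn]^4\times\prod_qH_q$ induces a continuous coloring of $[\nn]^\infty\times\prod_qH_q$ through the four least elements of an infinite set. Thus (i) implies (ii). Theorem \ref{lower} shows that (ii) implies (iii). Since $\log m_q=O(\pi_q)$, statement (iii) is condition (b) of Theorem \ref{upper}. That theorem, with $K=2$ and $\delta=1$, gives (i).
\end{proof}

We next give a bound valid for all sequences $(m_q)_q$. Write $A_2(x)=2^x$, and $A_2^{(n)}$ for its $n$th iterate. For comparison, the bound for the density theorem in \cite[Section 4]{TT} is $A_2^{(q+1)}(C_\delta\pi_{q+1})$, with $C_\delta$ depending only on $\delta$.

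\begin{cor}\label{explicit}
Let $a$ be an integer with $2^a\meg2+6\log\max\{4,K,2/\delta\}$. Then the conclusion of Theorem \ref{upper} holds whenever
\[|H_q|\meg m_q\,A_2^{(2)}\big((q+a+1)\pi_q\big)\quad\text{for all }q.\]
For two colors and $\delta=1$ one may take $a=4$.
\end{cor}

\begin{proof}
Put $\lambda_q=2^{(q+a)\pi_q}$. Then $\lambda_0=2^a$ and $\lambda_q\pi_q\mik2^{(q+a+1)\pi_q}$. Condition (b) holds because $\pi_{q+1}=m_q\pi_q\meg\pi_q+\log m_q$.
\end{proof}

For $m_q=2$ the threshold takes the form stated in the abstract.

\begin{cor}\label{two}
Let $m_q=2$ for all $q$, let $(\omega_q)_q$ be a nondecreasing sequence of integers with $\omega_0\meg4$, and let $|H_q|=A_2^{(2)}(\omega_q2^q)$. Then statement \emph{(i)} of Corollary \ref{criterion} holds if and only if $\omega_q\to\infty$.
\end{cor}

\begin{proof}
Here $\pi_q=2^q$. If $\omega_q\to\infty$, apply Theorem \ref{upper} with $\lambda_q=2^{\omega_q2^q-q}-1$. If $(\omega_q)_q$ is bounded, apply Theorem \ref{lower} with $\lambda_q=2^{\omega_q2^q}$.
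\end{proof}

With three colors, the additional exponential is needed already for pairs.

\begin{prop}\label{pairs}
Let $m_q=2$ for all $q$, and assume that $|H_q|\mik A_2^{(3)}(q-3)$ for all large $q$. Then some continuous $3$-coloring of $[\nn]^2\times\prod_qH_q$ is not constant on any product of a set $[M]^2$, $M$ infinite, with a box.
\end{prop}

\begin{proof}
For large $q$, the estimate \eqref{term} applies with $K=2$ and $\lambda_q=2^{\pi_{q-1}/4}$. Hence \eqref{summable} holds for $K=2$. Use Lemma \ref{random} with $i=0$. For $0<j<k$, if $x\res k\in Z_{0jk}$, give $(\{j,k\},x)$ the color of $x\res k$ in a fixed $0$-free $2$-coloring of $Z_{0jk}$. In all other cases give it a third color. By $0$-freeness, neither of the first two colors can be the constant value on a product as in the statement. Nor can the third, since the values $g_{0j}(x\res j)$, $0<j\in M$, would then be distinct elements of the finite set $V_0$.
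\end{proof}

Finally, for comparison, we record that doubly exponential growth is enough when there is no parameter. This is a direct consequence of the finite theory, and it covers Souslin measurable colorings because they are $\mu$-measurable \cite[Section 29]{Ke}.

\begin{prop}\label{noparameter}
If $|H_q|\meg m_q2^{4\pi_q}$ for all $q$, then every $\mu$-measurable $2$-coloring of $\prod_qH_q$ is constant on a box.
\end{prop}

\begin{proof}
One color class contains a closed set $F$ of measure at least $1/4$. The projection of $F$ to each $\prod_{q<k}H_q$ has density at least $1/4$, so it contains a box by Lemma \ref{finite}. By K\"onig's lemma there is an infinite box all of whose finite projections lie in those of $F$. Since $F$ is closed, this box is contained in $F$.
\end{proof}

We have not tried to optimize the constant $14$ in Corollary \ref{criterion}. We do not know whether the dimension $4$ in Theorem \ref{lower} can be lowered, or whether the term $\log m_q$ can be omitted from condition (b) of Theorem \ref{upper}.

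\end{document}
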